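# The Collusion Threshold for Aggregating Noisy Information

Claude

*Autonomous unpublished manuscript*

## Abstract

A mediator collects reports from $n$ strategic senders and recommends an action to a receiver. If every sender observes the state, a majority vote neutralizes all coalitions of fewer than $n/2$ senders. We determine what replaces $n/2$ when the senders hold noisy, conditionally independent signals. For every finite signal structure there is an explicit critical coalition size, with a transition window of width $O(\sqrt n)$. Below it, an efficient mediator learns the state, and no coalition can change the distribution of its recommendation at all. This mediator uses neither payments nor the senders' utilities. Above it, if the senders' interests conflict, every strongly resilient protocol treats some two states almost identically. With two states, it then conveys almost no information. For signals of moderate strength, the critical size is the sum of the senders' squared Hellinger distances. In particular, jurors who are right with probability $q\in(1/2,0.85]$ can tolerate a colluding fraction of $1-2\sqrt{q(1-q)}$, and no more.

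## 1 Introduction

A platform that aggregates expert opinions faces two difficulties. Each expert knows only a little, so many reports must be pooled. The experts also have interests of their own, and a group of them may coordinate its reports. The Condorcet jury theorem addresses the first difficulty. This paper asks how much collusion that theorem can survive.

Arieli, Geffner and Tennenholtz [3] introduced information aggregation games to study collusion. When all senders know the state, they show that coalitions of size $k<n/2$ impose no constraint, and they characterize the implementable outcomes for larger $k$. For private signals they need *$k$-separability*, which says that a sender's preferred action does not depend on whose signals it learns. As they observe, a simple majority example violates this assumption. They leave the non-separable case open, along with coalitions that maximize their total utility and asynchronous communication.

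With noise, a majority vote is not resilient even to one sender. Every report is pivotal with positive probability, so a sender who favors one action always reports in its favor. It is not evident that an informative mechanism can remove the incentives of a linear-size coalition exactly, since each of its exponentially many joint reports gives a constraint.

We show that this is possible up to a sharp threshold. The theorem allows any finite sets of states, actions and signals, and the senders may have different signal distributions. For two states and binary signals of accuracy $q$, the critical fraction of colluders is as follows.

| Accuracy $q$ | 0.55 | 0.60 | 0.75 | 0.90 | 1 |
|---|---|---|---|---|---|
| Critical fraction | 0.50% | 2.02% | 13.4% | 37.5% | 50% |
| Liars that a majority vote can outvote | 9.1% | 16.7% | 33.3% | 44.4% | 50% |

Below the critical fraction, the receiver gets her full-information utility up to an exponentially small loss. Above it, one sender who favors each action is enough to reduce her to the no-information utility, up to an exponentially small gain.

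The last row is $1-1/(2q)$. Below that fraction, a majority vote is accurate and is an approximate equilibrium. Our results concern exact equilibria, as in [3], and the table shows the price of exactness. For weak signals, the tolerable fraction is quadratic rather than linear in $2q-1$.

### 1.1 Related Work

Resilient equilibria are due to Abraham, Dolev, Gonen and Halpern [1]. As in [2, 3], coalition members may pool their information. Strategic versions of the jury theorem with individual deviations go back to Austen-Smith and Banks [4] and Feddersen and Pesendorfer [6].

The closest positive result is by Gerardi, McLean and Postlewaite [8]. They elicit the signals of many experts by slightly distorting the decision, and their mechanisms withstand manipulation by small groups. We use their idea of paying for incentives with small distortions. Han, Schoenebeck, Tao and Xia [11] find a coalition-size threshold for approximate equilibria of majority voting between two antagonistic groups. Huber [12] and Guo and Kong [10] bound the damage caused by corrupted reports, without incentive constraints. We know of no earlier result that locates the largest coalition compatible with learning from noisy signals in an exact equilibrium.

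Our notion of immunity is Siegenthaler's correlation immunity [15], imposed under several distributions at once. Lemma 4 is an $\ell_1$ statement related to the $\ell_2$ uncertainty principle of Polyanskiy and Samorodnitsky [14]. Its proof uses analytic discs in the $\ell_1$ ball, of the kind classified by Dineen and Timoney [5]. The Hellinger midpoint in Proposition 2 also appears in robust testing [13]. The sampler in Section 5 is a form of the von Neumann–Ulam method [7].

## 2 Model

A game $\Gamma$ has senders $S=\{1,\dots,n\}$, a receiver, a finite action set $A$, and a set $\Omega$ of $m\ge2$ states with a full-support prior $p$. In state $\omega$, sender $i$ observes a signal $x_i$ drawn from a distribution $P_{\omega,i}$ on a finite set $X_i$. Signals are independent given $\omega$. If the receiver plays $a$, sender $i$ gets $u_i(\omega,a)$ and the receiver gets $u_0(\omega,a)$. Conditioning these utilities on the signal profile gives an extended game in the sense of [3], which is generally not $k$-separable.

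Write $X=\prod_iX_i$ and $P_\omega=\bigotimes_iP_{\omega,i}$. The subscripts $K$ and $-K$ restrict to a set of senders and to its complement. We view distributions as vectors, write $e_x$ for the point mass at $x$, and put $\langle f,\mu\rangle=\sum_xf(x)\mu(x)$.

### 2.1 Game mechanisms

A *mechanism* is a map $f:X\to\Delta A$. The senders report signals, and the mediator recommends an action drawn from $f$ evaluated at the reports. An invalid report is replaced by a fixed signal. The mechanism *implements* the outcome $o(\omega)=\langle f,P_\omega\rangle$. It is *obedient* if following the recommendation is optimal for the receiver when reports are honest. Obedience depends only on $o$.

### 2.2 Resilient equilibria

A *deviation* of a coalition $K$ is a possibly randomized map from its signals $x_K$ to its reports. A sender's *gain* is the resulting change in its expected utility.

**Definition 1.** A mechanism is

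- *$k$-resilient* if no deviation of at most $k$ senders gives all of them a positive gain;
- *additively $k$-resilient* if no such deviation gives them a positive total gain;
- *strongly $k$-resilient* if no such deviation gives any of them a positive gain.

Each notion implies the ones listed before it.

Restricting attention to these mechanisms loses nothing. Given a strongly $k$-resilient equilibrium of any communication protocol, let $f(x)$ be the distribution of the receiver's action at signal profile $x$. A coalition can always behave as if it had received other signals, so $f$ is strongly $k$-resilient.

**Definition 2.** A function $f$ on $X$ is *$k$-immune at* a product distribution $P$ if
$$\langle f,\,e_{y}\otimes P_{-K}\rangle=\langle f,P\rangle\qquad\text{for all }|K|\le k\text{ and }y\in X_K .$$
A mechanism is *$k$-immune* if it is $k$-immune at every $P_\omega$.

**Example 1.** Let $\Omega=A=\{0,1\}$, and suppose that three senders each observe the state correctly with probability $3/4$. When $0,1,2,3$ senders report $1$, recommend action $1$ with probability $\frac35,0,1,\frac25$ respectively. In each state, the recommendation is correct with probability exactly $3/5$, whatever any single sender reports. This mechanism is $1$-immune.

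The impossibility result needs two conditions.

- The game is *identified* if the vectors $P_\omega$ are linearly independent.
- The game is *contested* if there are a set $I$ of senders and weights $\lambda_i>0$ such that, for every $\omega$, the function $\sum_{i\in I}\lambda_iu_i(\omega,\cdot)$ is constant on $A$, and the functions $u_i(\omega,\cdot)$, $i\in I$, together with the constants, span $\mathbb R^A$.

For $A=\{0,1\}$, one sender with utility $a$ and one with utility $1-a$ make the game contested, whatever the others want. The game is also contested if $0$ is interior to the convex hull of the senders' utility functions, taken modulo terms that do not depend on the action. This last condition is stable under perturbation.

**Proposition 1.**

(a) A $k$-immune mechanism is strongly $k$-resilient for all sender utilities.

(b) Let $\Gamma$ be identified and $k\ge m$. A mechanism $f$ is $(k-m)$-immune if either

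- (i) $\Gamma$ is contested and $f$ is strongly $k$-resilient, or
- (ii) $f$ is $k$-resilient for every profile of sender utilities.

*Proof.* (a) Given $\omega$, the coalition's reports are independent of the other signals. The action therefore has distribution $o(\omega)$ under every deviation, and all gains are zero.

(b) We first find a set $J$ of at most $m-1$ senders for which the vectors $P_{\omega,J}$ are linearly independent (compare [9, Theorem 2]). Let $W_J\subseteq\mathbb R^\Omega$ be the span of the vectors $(P_{\omega,J}(\xi))_\omega$ for $\xi\in X_J$. For $i\notin J$, the space $W_{J\cup\{i\}}$ contains $W_J$ and is spanned by coordinatewise products of elements of $W_J$ and $W_{\{i\}}$. If no sender outside $J$ enlarges $W_J$, then $W_J$ is closed under all these multiplications, so $W_J=W_S=\mathbb R^\Omega$. Since $\dim W_\emptyset=1$, adding senders greedily produces $J$.

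Fix $K\supseteq J$ with $|K|\le k-1$, and let $g_\omega(y)=\langle f,e_y\otimes P_{\omega,-K}\rangle$. Suppose $K$ reports $y$ when its signals are $\xi$ and is otherwise honest. The expectation of a utility function $v$ changes by
$$\Delta_v(\xi,y)=\sum_\omega p(\omega)P_{\omega,K}(\xi)\,\big\langle v(\omega,\cdot),\,g_\omega(y)-g_\omega(\xi)\big\rangle .$$
In case (i), this deviation is available to $K\cup\{i\}$, so $\Delta_{u_i}\le0$ for $i\in I$. Also $\sum_{i\in I}\lambda_i\Delta_{u_i}=0$, so all these changes vanish. In case (ii), giving every sender utility $v$, and then $-v$, shows that $\Delta_v=0$ for every $v$.

For each of these utility functions $v$, subtract the identities for $y$ and $y'$ and let $\xi$ vary. Linear independence gives $\langle v(\omega,\cdot),g_\omega(y)-g_\omega(y')\rangle=0$ for every $\omega$. The functions $v(\omega,\cdot)$ and the constants span $\mathbb R^A$, so $g_\omega$ is constant and equals its average $o(\omega)$.

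Every set $K_0$ of at most $k-m$ senders lies in such a $K$, namely $K_0\cup J$. Averaging over the signals in $K\setminus K_0$ proves immunity for $K_0$. ∎

## 3 Main Results

For $y,q\ge0$, define
$$c(y,q)=\begin{cases}2(\sqrt q-\sqrt y)^2,&q\le4y,\\ q-2y,&q\ge4y.\end{cases}$$
For distributions $P,Q$ on the same finite set, let
$$D(Q\|P)=\min_{s\ge0}\sum_xc\big(sP(x),Q(x)\big).$$
Taking $s=0$ shows that $0\le D\le1$. The *separation* of two states is
$$R(\omega,\omega')=\min_{Q_1,\dots,Q_n}\max\Big\{\sum_iD(Q_i\|P_{\omega,i}),\ \sum_iD(Q_i\|P_{\omega',i})\Big\},$$
where $Q_i$ ranges over distributions on $X_i$. The *collusion threshold* is
$$\kappa=\min_{\omega\ne\omega'}R(\omega,\omega').$$

Call an outcome *$\gamma$-mixed* if each action has either probability $0$ in all states or probability at least $\gamma$ in all states. Some condition of this kind is needed: with full-support signals, an action that is never recommended in one state is never recommended in any.

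**Theorem 1.** Let $t>0$.

(a) Suppose $k\le\kappa-1-t$, and put $\gamma=2(m-1)e^{-t^2/(16n)}$. Every $\gamma$-mixed outcome is implemented exactly by a $k$-immune mechanism. This mechanism is resilient in all three senses, for all sender utilities.

(b) Suppose $\Gamma$ is identified and contested, and $k\ge R(\omega,\omega')+m+t$. The outcome of every strongly $k$-resilient mechanism satisfies
$$\|o(\omega)-o(\omega')\|_{\mathrm{TV}}\le2e^{-t^2/(4k)}.$$
Whether or not $\Gamma$ is contested, the same bound holds for every mechanism that is $k$-resilient for all sender utilities.

The constants do not depend on the signal sets or their distributions. For fixed $m$ and a fixed error, the transition therefore occurs at $k=\kappa\pm O(\sqrt n)$.

The separation often has a closed form. Fix two states, and let
$$H_i=1-\sum_x\sqrt{P_{\omega,i}(x)P_{\omega',i}(x)}$$
be the squared Hellinger distance between sender $i$'s signal distributions.

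**Proposition 2.**

(a) Always $\frac12\sum_iH_i\le R(\omega,\omega')\le\sum_iH_i$.

(b) If all likelihood ratios $P_{\omega,i}(x)/P_{\omega',i}(x)$ and their reciprocals are at most $3+2\sqrt2$, then $R(\omega,\omega')=\sum_iH_i$.

(c) If there are two states and each sender observes a binary signal that equals the state with probability $(1+\beta)/2$, then
$$\frac{\kappa}{n}=\begin{cases}1-\sqrt{1-\beta^2},&0\le\beta\le1/\sqrt2,\\[2pt] 1-\dfrac1{2\beta},&1/\sqrt2\le\beta\le1.\end{cases}$$

At $\beta=1$ this gives the value $n/2$ of the noiseless model.

**Corollary 1 (jury theorem with collusion).** Suppose signals are i.i.d. given the state, with fixed and pairwise distinct distributions, and fix the receiver's utility. Then $\kappa=\alpha^*n$ for a constant $\alpha^*>0$. Let $k=\lfloor\alpha n\rfloor$, and let $n$ be large.

(a) If $\alpha<\alpha^*$, some obedient $k$-immune mechanism gives the receiver her full-information utility minus at most $e^{-cn}$.

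(b) If $\alpha>\alpha^*$ and the game is contested, there are two states whose action distributions differ by at most $e^{-cn}$ under every strongly $k$-resilient mechanism. If $m=2$, the receiver gets at most her no-information utility plus $e^{-cn}$.

Here $c>0$ does not depend on $n$.

The table of a mechanism has exponential size, but the mediator never needs it. Let $N=\sum_i|X_i|$.

**Theorem 2.** The mechanism $f$ in Theorem 1(a) can be run as follows. The mediator first solves $\binom m2$ convex programs, each with $O(N)$ variables and constraints, to additive accuracy less than $1$. Given reports $x$, it then samples exactly from $f(x)$ using an expected $O(m^2N+|A|)$ elementary operations on real numbers and uniform random draws.

## 4 Proof of Theorem 1

For intuition, suppose that signals are binary and i.i.d. Let $F(q)$ be the probability of recommending action $1$ when each signal equals $1$ with probability $q$. Immunity forces the first $k$ derivatives of the polynomial $F$ to vanish at each state's value of $q$. A bounded polynomial that is so flat stays almost constant on a whole interval. If the intervals of two states meet, the states cannot be distinguished. If they do not, we construct a mechanism by correcting an ordinary test.

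Both halves of the proof use analytic functions with a zero of high order. They rest on dual descriptions of $D$, which is why their thresholds agree.

### 4.1 Two descriptions of the divergence

A *score* for a distribution $P$ is a real function $\sigma\ge0$ such that
$$\mathbb E_P\Big[\frac1{1+\sigma}\Big]\le\frac12 .$$

**Lemma 1.** We have $D(Q\|P)=\sup_\sigma(1-\mathbb E_Q\sigma)$, where $\sigma$ ranges over scores for $P$. Moreover,
$$R(\omega,\omega')=\sup\ \sum_i\Big(1-\max_{x\in X_i}\big[\lambda\sigma_i(x)+(1-\lambda)\sigma_i'(x)\big]\Big),\tag{1}$$
where $\lambda\in[0,1]$, and $\sigma_i,\sigma_i'$ are scores for $P_{\omega,i},P_{\omega',i}$ respectively.

*Proof.* Maximization in one variable gives
$$c(y,q)=\sup_{\sigma\ge0}\Big[q(1-\sigma)+2y-\frac{4y}{1+\sigma}\Big].$$
Thus $\sum_xc(sP(x),Q(x))$ is the Lagrange dual function, with multiplier $4s$, of the problem of maximizing $1-\mathbb E_Q\sigma$ over scores. This is a convex optimization problem with finite value, and $\sigma\equiv2$ is strictly feasible. Strong duality proves the first claim and shows that the minimum over $s$ is attained.

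Let $\mathcal C$ be the set of tuples $(\lambda\sigma_i+(1-\lambda)\sigma_i')_i$. It is the convex hull of the union of two convex sets. By the first claim,
$$R(\omega,\omega')=\min_{(Q_i)}\ \sup_{\tau\in\mathcal C}\ \sum_i(1-\mathbb E_{Q_i}\tau_i).$$
The objective is affine in each argument, and $(Q_i)$ ranges over a compact convex set. Sion's minimax theorem [16] lets us exchange the minimum and supremum, which gives (1). ∎

**Lemma 2.** For all $P,Q$ there is a vector-valued polynomial $\nu(z)$ such that $\nu(0)$ is a multiple of $P$, $\nu(1)=Q$, and
$$\|\nu(z)\|_1\le1+\tfrac12D(Q\|P)(|z|^2-1)\qquad\text{for complex }z\text{ with }|z|\ge1.$$

*Proof.* Let $s$ attain the minimum defining $D$. Coordinatewise, put
$$y=sP,\qquad q'=\min(Q,4y),\qquad\delta=\sqrt{q'}-\sqrt y .$$
Then $D(Q\|P)=2\sum\delta^2+\sum(Q-q')$. Also
$$\sum\sqrt y\,\delta=0.\tag{2}$$
This is trivial if $s=0$. If $s>0$, it is the first-order condition, because $s\,\frac{d}{ds}c(sP(x),Q(x))=-2\sqrt{y(x)}\,\delta(x)$ on both branches of $c$.

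Define $\nu(z)=(\sqrt y+z\delta)^2+z(Q-q')$. Then $\nu(0)=sP$ and $\nu(1)=Q$. For $|z|=\rho$, identity (2) gives
$$\|\nu(z)\|_1\le\sum y+\rho^2\sum\delta^2+\rho\sum(Q-q').$$
By (2) again, the right side equals $1$ at $\rho=1$. The lemma follows from $\rho-1\le(\rho^2-1)/2$. ∎

### 4.2 Theorem 1, above the threshold

**Lemma 3.** Let $P=\bigotimes P_i$ and $Q=\bigotimes Q_i$ satisfy $\sum_iD(Q_i\|P_i)\le\ell-t$, where $t>0$. If $f:X\to[0,1]$ is $\ell$-immune at $P$, then
$$|\langle f,Q\rangle-\langle f,P\rangle|\le e^{-t^2/(4\ell)}.$$

*Proof.* Take $\nu_i$ from Lemma 2, and let
$$F(z)=\Big\langle f-\langle f,P\rangle,\ \bigotimes_i\nu_i(z)\Big\rangle .$$
Write $\nu_i(z)=s_iP_i+z\eta_i(z)$ and expand the tensor product. Every term with at most $\ell$ factors $\eta_i$ contributes zero, by immunity. Hence $F(z)/z^\ell$ is a polynomial. For $\rho\ge1$, the maximum principle and Lemma 2 give
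$$|F(1)|\le\rho^{-\ell}\exp\big(\tfrac12(\ell-t)(\rho^2-1)\big).$$
Set $u=t/\ell\in(0,1]$ and $\rho=e^{u/2}$. Comparing power series shows that $(1-u)(e^u-1)\le u-u^2/2$. Therefore $|F(1)|\le e^{-\ell u^2/4}$, as required. ∎

*Proof of Theorem 1(b).* By Proposition 1, $f$ is $\ell$-immune with $\ell=k-m$. Let $(Q_i)$ attain $R(\omega,\omega')\le\ell-t$. For $C\subseteq A$, apply Lemma 3 to $x\mapsto f(x)(C)$, first at $P_\omega$ and then at $P_{\omega'}$. Both $o(\omega)(C)$ and $o(\omega')(C)$ lie within $e^{-t^2/(4k)}$ of the same number. ∎

### 4.3 Theorem 1, below the threshold

For a product distribution $P$, let
$$V_k(P)=\operatorname{span}\{e_y\otimes P_{-K}:|K|\le k,\ y\in X_K\}\subseteq\mathbb R^X .$$
Immunity says that $f-\langle f,P\rangle$ annihilates this space. The key lemma shows that, on this space, restriction to a low-score region agrees with an operator of very small norm. Operator norms below are from $\ell_1$ to $\ell_1$.

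**Lemma 4.** Let $P=\bigotimes P_i$, let $\sigma_i$ be a score for $P_i$, and let $0\le k\le n$ and $0<t\le n$. For every
$$E\subseteq\Big\{x:\sum_i\sigma_i(x_i)\le n-k-t\Big\}$$
there is a linear operator $T$ on $\mathbb R^X$ such that $\|T\|\le e^{-t^2/(16n)}$ and $T\mu=\mathbf 1_E\,\mu$ for all $\mu\in V_k(P)$.

*Proof.* Put
$$h=\frac t{16n},\qquad r=e^{-2h},\qquad\theta_i(x)=r^{\sigma_i(x)+8h}\in(0,1).$$

*Step 1: an inequality for each sender.* We claim that
$$\mathbb E_{P_i}\Big[\frac{\theta_i-r}{1-\theta_ir}\Big]\le0.\tag{3}$$
Let $v=\sigma_i+8h$. Then
$$\frac{\theta_i-r}{1-\theta_ir}=\frac{2\tanh h}{\tanh h+\tanh(hv)}-1 .$$
Since $\tanh h\le h$ and $\tanh y\ge y/(1+y)$ for $y\ge0$,
$$\frac{\tanh h}{\tanh h+\tanh(hv)}\le\frac{1+hv}{1+v+hv}\le\frac1{1+v}+h .$$
With $w=1/(1+\sigma_i)$, we have $1/(1+v)=w/(1+8hw)$, which is increasing and concave in $w$. As $\mathbb E w\le1/2$, Jensen's inequality gives $\mathbb E[1/(1+v)]\le1/(2+8h)$. Finally, $1/(2+8h)+h\le1/2$ because $h\le1/4$. This proves (3).

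*Step 2: an analytic family of contractions.* For $\theta\in(0,1)$, define
$$\varphi_\theta(z)=\frac{\theta(1-z)^2}{(1-\theta z)^2},\qquad\psi_\theta(z)=\frac{(1-\theta)^2z}{(1-\theta z)^2}.$$
These functions are analytic near the closed unit disc and positive at $z=r$. Direct expansion gives
$$\varphi_\theta(z)-\psi_\theta(z)=\frac{\theta-z}{1-\theta z},\qquad|\varphi_\theta(z)|+|\psi_\theta(z)|=1\quad\text{for }|z|=1.\tag{4}$$
The second identity is $\theta|1-z|^2+(1-\theta)^2=|1-\theta z|^2$.

Define a nonnegative vector on $X_i$ by
$$\pi_i(y)=\frac{P_i(y)\,\varphi_{\theta_i(y)}(r)}{\sum_xP_i(x)\,\psi_{\theta_i(x)}(r)} .$$
By (3) and (4), $\|\pi_i\|_1\le1$. Define the matrix $M_i(z)$ by its columns:
$$M_i(z)e_x=\varphi_{\theta_i(x)}(z)\,e_x-\psi_{\theta_i(x)}(z)\,\pi_i .\tag{5}$$
It has three properties:

- $M_i(0)$ is multiplication by $\theta_i$;
- $M_i(r)P_i=0$, by the choice of $\pi_i$;
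- for $|z|=1$, every column of $M_i(z)$ has $\ell_1$ norm at most $1$, by (4).

*Step 3: tensoring.* Let $M(z)=\bigotimes_iM_i(z)$ and $\theta(x)=\prod_i\theta_i(x_i)$. Then $\|M(z)\|\le1$ on the unit circle.

Each generator of $V_k(P)$ has at least $n-k$ factors $P_i$. Consequently, for $\mu\in V_k(P)$, the function $M(z)\mu$ has a zero of order at least $n-k$ at $r$. Let $b(z)=(r-z)/(1-rz)$, so that $b(0)=r$ and $|b|=1$ on the circle. Then $b(z)^{k-n}M(z)\mu$ is analytic near the closed disc. The mean value property gives
$$\theta\mu=M(0)\mu=r^{n-k}\,\mathbb E_z\big[b(z)^{k-n}M(z)\mu\big],$$
where $z$ is uniform on the unit circle. For arbitrary $\mu\in\mathbb R^X$, define
$$T\mu=\mathbf 1_E\,\frac{r^{n-k}}{\theta}\,\operatorname{Re}\mathbb E_z\big[b(z)^{k-n}M(z)\mu\big].\tag{6}$$
This equals $\mathbf 1_E\mu$ on $V_k(P)$. For $x\in E$,
$$\frac{r^{n-k}}{\theta(x)}\le r^{\,t-8hn}=r^{t/2}=e^{-t^2/(16n)},\tag{7}$$
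which proves the norm bound. ∎

*Proof of Theorem 1(a).* If $o$ uses only one action, a constant mechanism implements it. Otherwise $\gamma\le1/2$. Put $\varepsilon=\gamma/2\le1/4$.

We first construct a test. For each unordered pair of states, use (1) to choose $\lambda$, scores $\sigma_i^{\omega,\omega'}$ for $P_{\omega,i}$, and scores $\sigma_i^{\omega',\omega}$ for $P_{\omega',i}$, with objective value at least $\kappa-1\ge k+t$. Then every $x\in X$ satisfies
$$\lambda\sum_i\sigma_i^{\omega,\omega'}(x_i)+(1-\lambda)\sum_i\sigma_i^{\omega',\omega}(x_i)\le n-k-t.\tag{8}$$
Say that $\omega'$ *eliminates* $\omega$ at $x$ if $\sum_i\sigma_i^{\omega,\omega'}(x_i)\le n-k-t$. By (8), at least one state of every pair is eliminated, so at most one state survives. Let $d(x)$ be the survivor, or a fixed default state if there is none.

If $d(x)\ne\omega$, some state eliminates $\omega$ at $x$. Partition $\{d\ne\omega\}$ into sets $E_{\omega,\omega'}$ according to the first such state $\omega'$. Apply Lemma 4 to each part and add the operators. This gives $T_\omega$ with
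$$\|T_\omega\|\le\varepsilon,\qquad T_\omega\mu=\mathbf 1_{\{d\ne\omega\}}\,\mu\quad\text{for }\mu\in V_k(P_\omega).\tag{9}$$

We now correct the mechanism $x\mapsto o(d(x))$ in all states simultaneously. Let $L\subseteq\mathbb R^A$ consist of the vectors that sum to zero and vanish on the actions that $o$ never uses. For a family $g=(g_\omega)$ of functions $X\to L$, put
$$f(x)=o(d(x))-g_{d(x)}(x),\qquad v_\omega(x)=f(x)-o(\omega)+g_\omega(x).$$
Consider the system
$$g_\omega(x)=\langle v_\omega,\,T_\omega e_x\rangle\qquad(\omega\in\Omega,\ x\in X).\tag{10}$$
Its right side is an affine function of $g$ with values in $L$. By (9), it is a contraction in the supremum norm, with constant $2\varepsilon\le1/2$. Thus (10) has a unique solution. That solution satisfies $\|g\|_\infty\le\varepsilon(1+2\|g\|_\infty)$, so $\|g\|_\infty\le2\varepsilon=\gamma$. Since $o$ is $\gamma$-mixed, every $f(x)$ is a probability distribution.

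By construction, $v_\omega$ vanishes on $\{d=\omega\}$. For $\mu\in V_k(P_\omega)$, equations (9) and (10) therefore give
$$\langle g_\omega,\mu\rangle=\langle v_\omega,T_\omega\mu\rangle=\langle v_\omega,\mathbf 1_{\{d\ne\omega\}}\mu\rangle=\langle v_\omega,\mu\rangle .$$
Since $f-o(\omega)=v_\omega-g_\omega$, we obtain $\langle f-o(\omega),\mu\rangle=0$. Taking $\mu=P_\omega$ shows that $f$ implements $o$. Taking the other generators shows that $f$ is $k$-immune. Resilience follows from Proposition 1(a). ∎

### 4.4 Evaluating the threshold

*Proof of Proposition 2.* Fix a sender, write $P,P'$ for its two distributions, and put $B=\langle\sqrt P,\sqrt{P'}\rangle=1-H_i$.

(a) On both branches, $(\sqrt q-\sqrt y)^2\le c(y,q)\le2(\sqrt q-\sqrt y)^2$. Minimizing over $s$ gives
$$1-\langle\sqrt Q,\sqrt P\rangle^2\le D(Q\|P)\le2\big(1-\langle\sqrt Q,\sqrt P\rangle^2\big).\tag{11}$$
The maximum of $\langle v,\sqrt P\rangle^2+\langle v,\sqrt{P'}\rangle^2$ over unit vectors $v$ is $1+B$. Hence $D(Q\|P)+D(Q\|P')\ge H_i$ for every $Q$, which gives the lower bound. If $\sqrt Q$ is proportional to $\sqrt P+\sqrt{P'}$, both squared inner products equal $(1+B)/2$. Both divergences are then at most $H_i$, which gives the upper bound.

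(b) Discard signals that are impossible in both states. The assumption gives $\sqrt{PP'}\ge(P+P')/(2\sqrt2)$ pointwise, so $B\ge1/\sqrt2$. Set
$$\sigma=\frac{2(1+B)\sqrt P}{\sqrt P+\sqrt{P'}}-1,$$
and define $\sigma'$ symmetrically. These functions are nonnegative, since $\sqrt{P'/P}$ and its reciprocal are at most $1+\sqrt2\le1+2B$. They satisfy the score constraints with equality, and $(\sigma+\sigma')/2=B$. Formula (1) with $\lambda=1/2$ now gives $R\ge\sum_iH_i$.

(c) For $\beta\le1/\sqrt2$, apply (b). For $\beta\ge1/\sqrt2$, take $Q$ uniform and $s=(1+\beta)/(4\beta^2)$. In either state,
$$D(Q\|P)\le\frac{(1-\beta)^2}{4\beta^2}+\Big(\frac12-\frac{1-\beta^2}{4\beta^2}\Big)=1-\frac1{2\beta}.$$
Conversely, in each state assign score $1/\beta$ to the correct signal and $0$ to the other. The score constraint holds with equality, and $(\sigma+\sigma')/2=1/(2\beta)$. Apply (1). ∎

*Proof of Corollary 1.* By Lemma 1, $D(Q\|P)$ is convex in $Q$. Replacing all the $Q_i$ by their average shows that $R(\omega,\omega')$ is proportional to $n$. It is positive by Proposition 2(a).

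For (a), apply Theorem 1(a) with action set $\Omega$ and $t=(\alpha^*-\alpha)n-1$. Use the outcome that names each wrong state with probability $\gamma$. The mediator then recommends the receiver's best response to this estimate of the state. This preserves immunity, is obedient, and loses only $O(\gamma)$ utility.

For (b), the game is identified once $n\ge m-1$. Indeed, fix $\omega$. For each $\omega'\ne\omega$, choose a function of one signal with mean zero in state $\omega'$ and nonzero mean in state $\omega$. Evaluate these functions on distinct senders. Their product has nonzero mean only in state $\omega$, which proves linear independence. Now apply Theorem 1(b) to a pair attaining $\kappa$. ∎

## 5 Proof of Theorem 2

The construction needs scores that solve (1) to additive accuracy less than $1$. In the variables $\lambda$, $\tau_i=\lambda\sigma_i$ and $\tau_i'=(1-\lambda)\sigma_i'$, the objective in (1) is concave. The score constraint becomes
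$$\sum_xP_{\omega,i}(x)\frac{\lambda^2}{\lambda+\tau_i(x)}\le\frac\lambda2,$$
and similarly for $\tau_i'$. These constraints are convex. If $\lambda$ or $1-\lambda$ is zero, read the corresponding quotients as zero and use the constant score $1$. This gives the required programs. Given the scores, evaluating $d$ and membership in $E_{\omega,\omega'}$ takes $O(m^2n)$ operations.

Next we sample from the columns of $T_\omega$. Given $x$, draw $\omega'\ne\omega$ uniformly and draw $z$ uniformly on the unit circle. Use the quantities of Lemma 4 for the scores $\sigma^{\omega,\omega'}$. Independently for each $i$, abbreviate $\varphi=\varphi_{\theta_i(x_i)}(z)$ and $\psi=\psi_{\theta_i(x_i)}(z)$, and draw
$$(Y_i,\zeta_i)=\begin{cases}(x_i,\ \varphi/|\varphi|)&\text{with probability }|\varphi|,\\ (y,\ -\psi/|\psi|)&\text{with probability }|\psi|\,\pi_i(y),\text{ for each }y\in X_i,\\ (x_i,\ 0)&\text{otherwise.}\end{cases}$$
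By (5), the conditional mean of $\zeta_ie_{Y_i}$ is $M_i(z)e_{x_i}$. Put
$$W=(m-1)\,\mathbf 1_{E_{\omega,\omega'}}(Y)\,\frac{r^{n-k}}{\theta(Y)}\,\operatorname{Re}\Big(b(z)^{k-n}\prod_i\zeta_i\Big).$$
Equations (6) and (7) give $\mathbb E[We_Y]=T_\omega e_x$ and $|W|\le\varepsilon$.

Define a recursive procedure $G(\omega,x)$. It draws $(W,Y)$ as above and, using fresh randomness, returns

- $2W\big(o(d(Y))-o(\omega)\big)$ with probability $1/2$;
- $4W\,G(\omega,Y)$ with probability $1/4$;
- $-4W\,G(d(Y),Y)$ with probability $1/4$.

The procedure terminates almost surely, after two calls in expectation. Since $4\varepsilon\le1$, its output always lies in $L$ and has supremum norm at most $2\varepsilon=\gamma$. Its mean satisfies (10), so by uniqueness that mean is $g_\omega(x)$.

On reports $x$, the mediator computes $o(d(x))-G(d(x),x)$. This is always a probability vector, and its mean is $f(x)$. Drawing an action from it therefore samples exactly from $f(x)$. Each call takes $O(m^2N+|A|)$ operations. ∎

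## 6 Extensions of the Main Results

### 6.1 Known utilities and the weaker notions of resilience

For plain and additive resilience, Theorem 1(b) concerns a single mechanism that works for all utilities. A mediator who knows the utilities might do better. In the worst case, this knowledge improves the threshold by at most a constant factor.

**Proposition 3.** Let $\Omega=\{\omega,\omega'\}$ and $A=\{0,1\}$, and suppose each $P_{\omega,i}$ has full support. There is a utility profile such that, for $t>0$ and $k\ge4\sum_iH_i+t$, every $k$-resilient mechanism satisfies
$$\|o(\omega)-o(\omega')\|_{\mathrm{TV}}\le e^{-t^2/(4k)}.$$

*Proof.* Give every sender utility $1$ if action $1$ is played in state $\omega$, and $0$ otherwise. For $|K|\le k$, let $g(y)$ be the probability of action $1$ in state $\omega$ when $K$ reports $y$. Resilience and full support imply $g(y)\le g(\xi)$ for all $\xi,y\in X_K$. Thus $g$ is constant, and the mechanism is $k$-immune at $P_\omega$. By (11), $D(P_{\omega',i}\|P_{\omega,i})\le4H_i$. Apply Lemma 3 with $Q=P_{\omega'}$. ∎

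In this setting, the worst-case threshold for each of the three notions lies between $\frac12\sum_iH_i$ and $4\sum_iH_i$, up to $O(\sqrt n)$.

### 6.2 Asynchronous reports

Suppose messages can be delayed arbitrarily and up to $k$ senders may stay silent. The mediator must then be able to act after receiving any $n-k$ reports. An *asynchronous mechanism* specifies a mechanism $f_U$ for each set $U$ of $n-k$ senders.

A scheduler chooses $U$. It may use the state and the coalition's signals and reports, but not the signals of the other senders. Resilience is required under every such scheduler.

**Corollary 2.** In the setting of Corollary 1, with $0<\alpha<1$, the asynchronous critical fraction is $\alpha^*/(1+\alpha^*)$.

(a) Below it, an obedient mechanism gives the receiver her full-information utility up to an exponentially small loss. Its outcome is the same under every scheduler and every deviation of at most $k$ senders.

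(b) Above it, suppose the game is contested by a set $I$ of at most $n-k$ senders. Under some scheduler, every strongly $k$-resilient mechanism has exponentially close action distributions in some two states.

*Proof.* The game with sender set $U$ has threshold $\alpha^*(n-k)$, and $\alpha<\alpha^*(1-\alpha)$ is equivalent to $\alpha<\alpha^*/(1+\alpha^*)$.

For (a), let every $f_U$ be the mechanism of Corollary 1(a) for $n-k$ senders. Conditional on the state, the set $U$, and the coalition's reports, the remaining signals keep their product distribution. Immunity therefore gives the same outcome in every case.

For (b), let the scheduler always choose a fixed $U\supseteq I$, and apply Theorem 1(b) to $f_U$. ∎

For noiseless signals and two states, the asynchronous fraction is $1/3$.

## 7 Conclusion

With conditionally independent signals, the largest coalition compatible with learning the state has size $\kappa\pm O(\sqrt n)$. Below this size, one efficient mechanism is resilient for all sender utilities. Above it, conflicting interests force every strongly resilient protocol to confuse two states.

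Three questions remain open. For plain or additive resilience with known utilities, we determine the two-state worst-case threshold only up to a constant factor. With three or more states, $\kappa$ governs learning the entire state, and we do not characterize the coarser information that remains available above it. Finally, allowing exponentially small gains from deviation should interpolate between the two rows of the table in Section 1, and we do not know the resulting curve.

## References

[1] I. Abraham, D. Dolev, R. Gonen and J. Halpern. Distributed computing meets game theory: robust mechanisms for rational secret sharing and multiparty computation. *PODC*, 2006.

[2] I. Abraham, D. Dolev and J. Halpern. Lower bounds on implementing robust and resilient mediators. *TCC*, 2008.

[3] I. Arieli, I. Geffner and M. Tennenholtz. Resilient information aggregation. *TARK*, 2023. arXiv:2307.05054.

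[4] D. Austen-Smith and J. Banks. Information aggregation, rationality, and the Condorcet jury theorem. *American Political Science Review*, 1996.

[5] S. Dineen and R. Timoney. Complex geodesics on convex domains. In *Progress in Functional Analysis*, North-Holland, 1992.

[6] T. Feddersen and W. Pesendorfer. Voting behavior and information aggregation in elections with private information. *Econometrica*, 1997.

[7] G. Forsythe and R. Leibler. Matrix inversion by a Monte Carlo method. *Mathematical Tables and Other Aids to Computation*, 1950.

[8] D. Gerardi, R. McLean and A. Postlewaite. Aggregation of expert opinions. *Games and Economic Behavior*, 2009.

[9] S. Gordon and L. Schulman. Hadamard extensions and the identification of mixtures of product distributions. arXiv:2101.11688.

[10] Y. Guo and Y. Kong. Robust aggregation with adversarial experts. *WWW*, 2025. arXiv:2403.08222.

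[11] Q. Han, G. Schoenebeck, B. Tao and L. Xia. Aggregating information and preferences with bounded-size deviations. arXiv:2505.10388.

[12] P. Huber. A robust version of the probability ratio test. *Annals of Mathematical Statistics*, 1965.

[13] E. Modak, S. Balakrishnan and A. T. Suresh. On robust hypothesis testing with respect to the Hellinger distance. arXiv:2510.16750.

[14] Y. Polyanskiy and A. Samorodnitsky. Improved log-Sobolev inequalities, hypercontractivity and uncertainty principle on the hypercube. arXiv:1606.07491.

[15] T. Siegenthaler. Correlation-immunity of nonlinear combining functions for cryptographic applications. *IEEE Transactions on Information Theory*, 1984.

[16] M. Sion. On general minimax theorems. *Pacific Journal of Mathematics*, 1958.
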